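\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,tabularx,times,geometry}
\usepackage[colorlinks]{hyperref}
\usepackage{algorithmicx,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\prob}[1]{\textsc{#1}}
\newcommand{\EPP}[3]{\begin{center}{\small
\begin{tabularx}{0.98\columnwidth}{lX}
\toprule
\multicolumn{2}{l}{\textsc{#1}} \\ \midrule
{\bf Given:} & #2\\
{\bf Question:} & #3\\ \bottomrule
\end{tabularx}}\end{center}}

\begin{document}

\title{Complexity Dichotomies for Graph Searches:\\ End Vertices, Partial Search Orders, and Parallelism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complexity of graph searching for all \emph{priority searches} at once. Such a search ranks the unvisited vertices by the sets of times at which their neighbors were visited. We require only that the ranking is a total preorder, that it depends on the relative order of these times, that an additional visited neighbor never hurts, and that one visited neighbor is better than none. This uncountable family contains the generic search, BFS, DFS, LBFS, LDFS, MCS, and all their lexicographic combinations.

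We prove two dichotomy theorems. First, the end-vertex problem and the partial search order problem are NP-hard for every priority search except the generic search, for which they are polynomial-time solvable. Second, for every priority search except the generic search, BFS, and DFS, it is P-hard to find a search ordering, even if ties may be broken at will. Thus these three are the only priority searches that can be parallelized, unless $\mathrm{P}\subseteq\mathrm{RNC}$. As a byproduct, we show that the end-vertex problems of BFS and LBFS are NP-complete on cocomparability graphs, and hence on AT-free graphs.
\end{abstract}

\section{Introduction}

A graph search paradigm is a rule that says which vertices may be visited next. The generic search accepts any vertex with a visited neighbor. Breadth-first search (BFS) and depth-first search (DFS) prefer an early and a recent visited neighbor, respectively. Lexicographic BFS (LBFS)~\cite{RTL76}, lexicographic DFS (LDFS)~\cite{CK08}, and maximum cardinality search (MCS)~\cite{TY84} take all visited neighbors into account, which enables them to recognize chordal graphs. All of these fit into the label models of Krueger, Simonet, and Berry~\cite{KSB11} and of Corneil~et~al.~\cite{CDHMM16}, in which a paradigm is simply an order on labels. The complexity of graph searching, however, has mostly been determined one paradigm at a time.

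This is the case for the end-vertex problem, which asks whether a given vertex can be visited last. Corneil, K\"ohler, and Lanlignel~\cite{CKL10} proved it NP-complete for LBFS. Charbit, Habib, and Mamcarz~\cite{CHM14} set out to understand how the selection rule determines its complexity. They showed that it is easy for the generic search but NP-complete for BFS, DFS, and LDFS. Beisegel~et~al.~\cite{BDK19} added MCS and maximal neighborhood search (MNS) to the hard cases. Scheffler~\cite{Sch22} introduced the more general partial search order problem (\prob{PSOP}) and solved it for the generic search. Positive results for the other paradigms concern special graph classes. For MCS on chordal graphs, for example, Rong~et~al.~\cite{RCWW22} solved the end-vertex problem, and Rong, Yang, and Li~\cite{RYL23} solved the \prob{PSOP}. These results leave open whether some other selection rule makes the problems tractable on all graphs.

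The picture is even less complete when nothing is prescribed and we merely want to find one search ordering quickly in parallel. Here the freedom to break ties matters. Reif~\cite{Rei85} proved that DFS with a fixed tie-breaking order is P-complete, and yet Aggarwal and Anderson~\cite{AA88} showed that some DFS ordering can be found in RNC. Dahlhaus~\cite{Dah93} proved that LBFS is P-complete. We are not aware of a corresponding result for MCS or LDFS with free tie-breaking.

We answer both questions for every paradigm in the model of~\cite{CDHMM16} whose labels are totally preordered and satisfy three mild axioms (Definition~\ref{def-rule}). We call these paradigms priority searches. Theorem~\ref{thm-end} states that the end-vertex problem and the \prob{PSOP} are NP-hard for every priority search other than the generic search. Theorem~\ref{thm-par} states that finding any search ordering is P-hard for every priority search other than the generic search, BFS, and DFS. In particular, this holds for MCS and LDFS. One of our reductions also shows that the end-vertex problem of LBFS is NP-complete on AT-free graphs (Corollary~\ref{cor-at}). To our knowledge this case was open; the problem is polynomial-time solvable on interval graphs~\cite{CKL10} and on AT-free bipartite graphs~\cite{GH17}.

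The difficulty is that each reduction has to work for a rule that is almost entirely unknown. We show that the axioms leave very few possibilities for the smallest labels on which a rule differs from the three classical ones. We then build graphs on which this difference alone forces the search to check a truth assignment, to follow a long path, or to evaluate a circuit.

\section{Preliminaries}

For an integer $i$, let $[i]=\{1,\dots,i\}$.

\subsection{Graphs}

All graphs to be searched are finite, simple, undirected, and connected. We write $G[W]$ for the subgraph of~$G$ induced by~$W$. A graph is a \emph{cocomparability graph} if its vertices can be ordered so that, whenever $u<v<w$ and $uw$ is an edge, $v$ is adjacent to~$u$ or to~$w$. It is well known that such graphs are asteroidal triple-free (AT-free).

\subsection{Priority Searches}

The \emph{date} of a visited vertex is its position in the search. The \emph{label} of an unvisited vertex is the set of dates of its visited neighbors. We identify visited vertices with their dates. It is convenient to allow rational dates. This loses no generality, since a preorder on sets of positive integers that satisfies Axiom~(A1) below extends uniquely to sets of rationals.

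\begin{definition}[Priority Rule]\label{def-rule}
A priority rule is a total preorder $\preceq$ on the finite subsets of~$\mathbb{Q}$, with strict part~$\prec$ and equivalence~$\sim$, that satisfies the following axioms.
\begin{enumerate}
\item[(A1)] For every strictly increasing $f\colon A\cup B\to\mathbb{Q}$, we have $A\preceq B$ if and only if $f(A)\preceq f(B)$.
\item[(A2)] If $A\subseteq B$, then $A\preceq B$.
\item[(A3)] $\emptyset\prec\{1\}$.
\end{enumerate}
\end{definition}

A priority rule defines a \emph{priority search}~$\cS$ by Algorithm~\ref{alg}. Every possible output is an \emph{$\cS$-ordering}, and its first vertex is the \emph{start vertex}.

\begin{algorithm}[htbp]
\caption{Priority Search}\label{alg}
\begin{tabular}{ll}
\textbf{Input:} & A connected graph $G$ of $n$ vertices.\\
\textbf{Output:} & An ordering $\sigma$ of $V(G)$.
\end{tabular}
\begin{algorithmic}[1]
\State give every vertex the label $\emptyset$;
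\For{$i=1,2,\dots,n$}
\State choose any unvisited vertex $v$ with a $\preceq$-greatest label; \hfill /* $v$ is \emph{eligible} */
\State $\sigma(v)\leftarrow i$;
\State add $i$ to the label of every unvisited neighbor of $v$;
\EndFor
\State \Return $\sigma$;
\end{algorithmic}
\end{algorithm}

The standard paradigms are obtained as follows~\cite{CDHMM16}. The table says when $A\prec B$ holds for distinct nonempty labels.
\begin{center}
\begin{tabular}{llll}
\toprule
generic search & never & MCS & $|A|<|B|$\\
BFS & $\min B<\min A$ & LBFS & $\min(A\triangle B)\in B$\\
DFS & $\max B>\max A$ & LDFS & $\max(A\triangle B)\in B$\\
\bottomrule
\end{tabular}
\end{center}
We call the generic search, BFS, and DFS \emph{basic}. Breaking the ties of one priority rule by another yields a priority rule. So does comparing $g(|A|)$ with $g(|B|)$, for any nondecreasing~$g$ with $g(0)<g(1)$. Hence there are uncountably many priority rules.

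By (A1)--(A3), every nonempty label is strictly greater than~$\emptyset$. Therefore every prefix of an $\cS$-ordering induces a connected graph.

\begin{lemma}\label{lem-restrict}
Let $r\in W\subseteq V(G)$, where no vertex of $W\setminus\{r\}$ has a neighbor outside~$W$. If an $\cS$-ordering of~$G$ starts outside $W\setminus\{r\}$, then its restriction to~$W$ is an $\cS$-ordering of $G[W]$ that starts with~$r$.
\end{lemma}

\begin{proof}
Since prefixes are connected, $r$ is the first vertex of~$W$. The labels of the other vertices of~$W$ are subsets of~$W$. By~(A1), their comparisons do not change when the dates are renumbered.
\end{proof}

\subsection{The Problems}

For a fixed priority search~$\cS$, we consider two decision problems.

\EPP{End-Vertex-$\cS$}{A connected graph $G$ and a vertex $z$.}{Does some $\cS$-ordering of $G$ end with $z$?}

\EPP{PSOP-$\cS$}{A connected graph $G$ and a partial order $R$ on $V(G)$.}{Is some linear extension of $R$ an $\cS$-ordering of $G$?}

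The first problem is the special case of the second in which $R$ puts every other vertex before~$z$. Both belong to NP whenever labels can be compared in polynomial time. Our hardness proofs do not need this assumption.

We also consider the task of finding an arbitrary $\cS$-ordering of a given graph. Recall that NC consists of the problems solvable in polylogarithmic time with polynomially many processors, and that RNC is its randomized version~\cite{GHR95}.

\section{The Structure of Priority Rules}\label{sec-structure}

Throughout this section, $\cS$ is a priority search with rule~$\preceq$. By~(A1), the comparison of $\{1\}$ with $\{2\}$ determines all comparisons between singletons. We say that $\cS$ is of \emph{queue type} if $\{1\}\succ\{2\}$, of \emph{stack type} if $\{1\}\prec\{2\}$, and of \emph{neutral type} if $\{1\}\sim\{2\}$. The \emph{head} $h(A)$ of a nonempty label~$A$ is $\max A$ for the stack type and $\min A$ otherwise.

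By~(A2), we have $A\succeq\{h(A)\}$. If $A\sim\{h(A)\}$ for every nonempty~$A$, then $\cS$ is BFS, DFS, or the generic search, according to its type. For a nonbasic search we can therefore define $\delta\geq 2$ to be the least size of a label~$A$ with $A\succ\{h(A)\}$.

\begin{property}\label{ppt-delta}
Let $\cS$ be nonbasic, and let $A\neq\emptyset$. If $|A|<\delta$, then $A\sim\{h(A)\}$. If $|A|\geq\delta$, then $A\succ\{h(A)\}$.
\end{property}

\begin{proof}
The first statement is the minimality of~$\delta$. By~(A1), the second holds for all labels of size~$\delta$. A larger label contains a label of size~$\delta$ with the same head, so (A2) completes the proof.
\end{proof}

We call a label \emph{overtaking} if it is strictly greater than every singleton. For example, all labels of size two are overtaking for MCS, while no label is overtaking for LBFS.

\begin{property}\label{ppt-overtake}
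If $A$ is overtaking, then so is every label of size at least~$|A|$. If $A$ is nonempty and not overtaking, then
\begin{enumerate}
\item[(i)] for the queue type, $A\prec B$ for every nonempty $B$ with $\min B<\min A$; and
\item[(ii)] for the stack type, $A\prec B$ for every nonempty $B$ with $\max B>\max A$.
\end{enumerate}
\end{property}

\begin{proof}
Any two labels of the same size are mapped to each other by an increasing bijection of~$\mathbb{Q}$. So the first statement follows from (A1) and~(A2).

For~(i), suppose that $A\succeq B$ and $\min B<\min A$. Then $A\succeq\{\min B\}$, and by~(A1), $A\succeq\{x\}$ for every $x<\min A$. Given any $y\in\mathbb{Q}$, choose such an~$x$ with $x<y$. Then $A\succeq\{x\}\succ\{y\}$, so $A$ is overtaking. The proof of~(ii) is symmetric.
\end{proof}

\begin{lemma}\label{lem-tri}
If $\cS$ is nonbasic, then there is an integer $d\geq2$ such that one of the following statements holds for all nonempty labels $A$ and~$B$.
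\begin{enumerate}
\item[(T)] $A\prec B$ if $|A|<d\leq|B|$.
\item[(B)] $A\prec B$ if $\min B<\min A$, or if $\min B=\min A$ and $|A|<d\leq|B|$.
\item[(D)] $A\prec B$ if $\max B>\max A$, or if $\max B=\max A$ and $|A|<d\leq|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is an overtaking label, and let $d\geq 2$ be the least size of one. If $|A|<d\leq|B|$, then $B$ is overtaking and $A$ is not. Hence $A\preceq\{x\}\prec B$ for some~$x$, and (T) holds.

Suppose now that no label is overtaking. Then the type is not neutral, as otherwise the labels of size~$\delta$ would be overtaking. Properties~\ref{ppt-delta} and~\ref{ppt-overtake} give (B) or~(D) with $d=\delta$.
\end{proof}

\section{A Dichotomy for End Vertices and the \prob{PSOP}}

In this section, we prove our first main result.

\begin{theorem}\label{thm-end}
Let $\cS$ be a priority search. If $\cS$ is the generic search, then \prob{End-Vertex-$\cS$} and \prob{PSOP-$\cS$} are polynomial-time solvable. Otherwise, both are NP-hard.
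\end{theorem}

Scheffler~\cite[Theorem~6]{Sch22} showed that the \prob{PSOP} of the generic search with a prescribed start vertex is polynomial-time solvable. Trying all start vertices gives the first statement. The second follows from Lemmas~\ref{lem-stack}, \ref{lem-queue}, and~\ref{lem-neutral} below, which treat the three types.

\subsection{The Stack Type}

The hardness of DFS end vertices comes from Hamiltonian paths~\cite{CHM14}. We use the same source of hardness, in a form that tolerates a few irregular steps.

\begin{lemma}\label{lem-gap}
For every fixed $c\geq1$, it is NP-hard to distinguish connected graphs with more than~$c$ vertices that have a Hamiltonian path from those whose vertices cannot be covered by at most~$c$ disjoint paths.
\end{lemma}

\begin{proof}
It is NP-hard to decide whether a connected graph has a Hamiltonian path between two given vertices $s\neq t$~\cite{GJ79}. Take $2c+1$ copies of the graph, and join the vertex~$t$ of each copy to the vertex~$s$ of the next. A Hamiltonian $s$-$t$ path yields a Hamiltonian path of the result. Conversely, in a cover by at most~$c$ disjoint paths, some copy contains no end of a path. At most two edges leave this copy, so a single path covers it, entering and leaving it at $s$ and~$t$.
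\end{proof}

\begin{lemma}\label{lem-stack}
If $\cS$ is of stack type, then \prob{End-Vertex-$\cS$} is NP-hard.
\end{lemma}

\begin{proof}
For DFS this is proved in~\cite{CHM14}, so let $\cS$ be nonbasic. We use two facts.
\begin{enumerate}
\item[(S1)] When a vertex with label $\{u\}$ is chosen, no unvisited vertex has a visited neighbor later than~$u$.
\item[(S2)] When a vertex $e$ of degree two is chosen with label $\{u\}$, its other neighbor is visited next.
\end{enumerate}
Fact (S1) follows from~(A2). For~(S2), all labels are at most $\{u\}$ when $e$ is chosen. Afterwards, only the label of the other neighbor changes, and it becomes at least $\{e\}\succ\{u\}$.

Let $F$ be an instance of Lemma~\ref{lem-gap} with $c=2\delta$. We define a graph~$F'$, subdivide each of its edges once, and add some vertices to obtain~$G$.
\begin{itemize}
\item If $\delta=2$, then $F'$ is $F$ with two new vertices $y,y'$, adjacent to each other and to all of $V(F)$. We add a vertex~$z$ adjacent to $y$ and~$y'$.
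\item If $\delta\geq3$, then $F'=F$. We add a clique $Q\cup\{z\}$, where $Q=\{q_v: v\in V(F)\}$, and the edges $vq_v$.
\end{itemize}
We call the vertices of~$F'$ \emph{branch vertices} and the subdivision vertices \emph{connectors}. A \emph{dead end} is an unvisited connector with two visited neighbors. Visiting a dead end changes no label.

Suppose that $F$ has a Hamiltonian path. If $\delta=2$, extend it to a Hamiltonian path of~$F'$ that ends with~$y'$. Put $y$ first if $\{1,3\}\preceq\{2,3\}$, and put $y$ immediately before~$y'$ otherwise. The search follows the Hamiltonian path of~$F'$. After each branch vertex~$w$ other than the last, it visits all dead ends, then the connector to the next branch vertex, and then that vertex. This is legal, because the labels of the dead ends contain~$w$, while every other nonempty label is a singleton $\{u\}$ with $u\leq w$.

If $\delta=2$, then only $z$ and dead ends remain after~$y'$. Their labels have the form $\{w,y'\}$, and by the position of~$y$, the label $\{y,y'\}$ of~$z$ is a least one. If $\delta\geq3$, then after the last branch vertex and its dead ends only $Q\cup\{z\}$ remains. From then on, the label of~$z$ is contained in every other label. In both cases $z$ can be visited last.

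Conversely, consider an $\cS$-ordering that ends with~$z$. Let $w_1,\dots,w_n$ be the branch vertices in the order of their visits. Call $i\in[n-1]$ a \emph{break} if $w_iw_{i+1}\notin E(F')$. Call a branch vertex \emph{regular} if it is preceded by an adjacent connector that is not the start vertex. By~(S2), such a connector precedes it immediately. We have the following observation.
\begin{quote}
($*$) If $i$ is a break and $w_{i+1}$ is regular, then all neighbors of~$w_i$ precede~$w_{i+1}$.
\end{quote}
Indeed, the connector just before $w_{i+1}$ is visited after~$w_i$ with a label $\{w_j\}$, where $j<i$, so (S1) applies. Note also that if the start vertex is a connector, then $w_1$ is one of its two neighbors.

\begin{description}
\item[Case 1:] $\delta=2$.

By symmetry, let $y$ precede~$y'$. Just after the visit of~$y'$, the label of~$z$ is strictly greater than $\{y'\}$. By~(S2), the only possible visited neighbor of an unvisited branch vertex is the start vertex. So every unvisited vertex other than $z$ and the dead ends has a label of size at most one, and this label is at most $\{y'\}$. It follows that only dead ends are visited between $y'$ and~$z$. Thus $y'=w_n$.

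At most one of $w_2,\dots,w_n$ is not regular, since such a vertex is adjacent to a connector that is the start vertex. Let $i$ be a break with $w_{i+1}$ regular. Then $w_{i+1}\neq y'$. By~($*$), the connector between $w_i$ and~$y'$ precedes~$w_{i+1}$. By~(S2) it is the start vertex, and so $i=1$. Hence there are at most two breaks. Deleting $y$ and $y'=w_n$, we cover $F$ by at most $4=c$ disjoint paths.

\item[Case 2:] $\delta\geq3$.

Consider the moment when the $\delta$-th vertex of~$Q$ has just been visited. By~(S2), the only possible visited neighbors of an unvisited branch vertex~$v$ are $q_v$ and the start vertex. So all labels outside $Q\cup\{z\}$ have size at most~$2<\delta$, and this remains true while only vertices of~$Q$ are visited. The label of~$z$ has size at least~$\delta$ and contains the most recent date. By Property~\ref{ppt-delta}, it is strictly greater than all these labels. Thus only vertices of~$Q$ are visited from this moment until~$z$. Consequently, at most $\delta-1$ vertices of~$Q$ precede~$w_n$.

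If $w_{i+1}$ is not regular, then it is preceded by $q_{w_{i+1}}$ or is adjacent to a connector that is the start vertex. This happens for at most~$\delta$ indices~$i$. By~($*$), there are at most $\delta-1$ other breaks. Hence $F$ is covered by at most $2\delta=c$ disjoint paths.
\end{description}
In both cases, Lemma~\ref{lem-gap} completes the proof.
\end{proof}

\subsection{The Queue Type}

We first construct hard instances for BFS, in the spirit of the layered reductions in~\cite{CHM14,GH17}. Ours are sparse enough to be simulated by every search of queue type.

Let $\varphi$ be a 3-SAT formula with $n$ variables and three distinct literals per clause. We define a digraph whose vertices are assigned to levels.
\begin{itemize}
\item There are vertices $p_0,\dots,p_n$, where $p_i$ is on level~$4i$, and a vertex~$z$ on level $4n+2$ with an arc from~$p_n$.
\item Each of the two literals of the $i$-th variable is a vertex on level $4i-2$, with an arc from~$p_{i-1}$ and an arc to~$p_i$.
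\item The $j$-th clause has a vertex $c'_j$ on level~$4n$, with arcs from its first two literals. It also has a vertex $c_j$ on level $4n+2$, with arcs from $c'_j$ and from its third literal.
\end{itemize}
Subdivide the arcs so that every arc joins consecutive levels, and let $M$ be the underlying graph. The levels are the distances from~$p_0$. A vertex of in-degree two is a \emph{merge vertex}. Every original arc has been subdivided, so each in-neighbor of a merge vertex has out-degree one.

\begin{lemma}\label{lem-bfs}
The formula $\varphi$ is satisfiable if and only if some BFS ordering of~$M$ starts with~$p_0$ and ends with~$z$.
\end{lemma}

\begin{proof}
In a BFS ordering from~$p_0$, let the parent of a vertex other than~$p_0$ be its first neighbor. This defines a tree. Each level is sorted by parents, and the order of siblings can be chosen freely. Induction on the level gives the following.
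\begin{quote}
($**$) Let $a$ precede $b$ on the same level. Let $a'$ be reachable from~$a$ by a directed path, and let $b'$ be a tree descendant of~$b$ on the level of~$a'$. Then $a'$ strictly precedes~$b'$.
\end{quote}
In particular, the tree path to~$z$ uses, for every variable, the earlier of its two literals. Call these literals true.

Given a satisfying assignment, visit each satisfied literal before its negation. Among the children of a literal of the $i$-th variable, visit the one leading to~$p_i$ last. Each $c_j$ is reachable from a child of a true literal, and $z$ is a tree descendant of a later child of that literal. By~($**$), $z$ follows every~$c_j$, so it is last.

Conversely, let $z$ be last. The last literal~$\ell$ on the tree path to~$c_j$ belongs to the $j$-th clause. If its negation preceded it, then $z$ would precede~$c_j$ by~($**$). So $\ell$ is true, and every clause is satisfied.
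\end{proof}

\begin{lemma}\label{lem-queue}
If $\cS$ is of queue type, then \prob{End-Vertex-$\cS$} is NP-hard.
\end{lemma}

\begin{proof}
We first construct a graph $M'$ that has an $\cS$-ordering from $p_0$ to~$z$ if and only if $M$ has a BFS ordering from $p_0$ to~$z$.

\begin{description}
\item[Case 1:] labels of size two are not overtaking.

Let $M'=M$. After a prefix of a BFS ordering from~$p_0$, every label consists of in-neighbors and so has size at most two. Let $u$ be the earliest visited vertex with an unvisited neighbor. By Property~\ref{ppt-overtake}, only neighbors of~$u$ can be eligible. Either $u$ has a single out-neighbor, or all its unvisited neighbors have the label~$\{u\}$. So $\cS$ and BFS have the same eligible vertices. By induction, they have the same orderings from~$p_0$.

\item[Case 2:] labels of size two are overtaking.

For every merge vertex~$v$, subdivide one of its two incoming arcs by a new vertex~$b_v$. Let $M'$ be the result. Call a prefix \emph{settled} if its restriction to~$M$ is a prefix of a BFS ordering from~$p_0$, and it contains $b_v$ exactly when it contains~$v$. The prefix $(p_0)$ is settled.

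After a settled prefix, all nonempty labels are singletons. Reading $b_v$ as~$v$, the eligible vertices are therefore precisely those of BFS on~$M$. If a vertex of in-degree one in~$M$ is chosen, the new prefix is settled. If one of $v$ and~$b_v$ is chosen, then both in-neighbors of~$v$ in~$M$ have been visited, because they lie on the preceding level. So the other of $v$ and~$b_v$ becomes the only unvisited vertex with two visited neighbors. It is visited next, and the prefix is settled again. As $z$ is not a merge vertex, $M'$ is as required.
\end{description}

It remains to enforce the start vertex. Let $N=|V(M')|$, and obtain $G$ by attaching to~$p_0$ a path of new vertices $t_1,\dots,t_{N+1}$. An ordering of~$M'$ from $p_0$ to~$z$ extends to~$G$ by putting $t_{N+1},\dots,t_1$ in front.

Conversely, suppose that an $\cS$-ordering of~$G$ starts in~$M'$. If $M'$ is unfinished when $t_i$ is visited, then some unvisited vertex of~$M'$ has a neighbor earlier than~$t_i$. Its label is strictly greater than~$\{t_i\}$, so a vertex of~$M'$ is visited between $t_i$ and~$t_{i+1}$. Hence $M'$ is finished before~$t_{N+1}$, and $z$ is not last. An ordering that ends with~$z$ thus starts outside~$M'$, and Lemmas~\ref{lem-restrict} and~\ref{lem-bfs} apply.
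\end{proof}

\begin{corollary}\label{cor-at}
The end-vertex problems of BFS and LBFS are NP-complete on cocomparability graphs, and hence on AT-free graphs.
\end{corollary}

\begin{proof}
Let $M'$ be obtained from~$M$ by turning every level into a clique. After a prefix of a BFS ordering of~$M$ from~$p_0$, the new edges add the same set of dates to all labels on the current level, and they change the minimum of no label. As in Case~1, the BFS orderings and the LBFS orderings of~$M'$ from~$p_0$ are thus exactly the BFS orderings of~$M$ from~$p_0$. Attach the path as above, and put $t_i$ on level~$-i$. Every level is a clique, and every edge joins equal or consecutive levels. So sorting by levels shows that $G$ is a cocomparability graph.
\end{proof}

\subsection{The Neutral Type}

\begin{lemma}\label{lem-neutral}
If $\cS$ is of neutral type and is not the generic search, then \prob{End-Vertex-$\cS$} is NP-hard.
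\end{lemma}

\begin{proof}
Call an unvisited vertex \emph{heavy} if it has at least~$\delta$ visited neighbors. By Property~\ref{ppt-delta}, if there is a heavy vertex, then a heavy vertex is visited next. Otherwise, every vertex with a nonempty label is eligible.

We reduce from 3-SAT. Two occurrences of literals \emph{conflict} if they are negations of each other. The \emph{core} of~$G$ consists of the following vertices and edges.
\begin{itemize}
\item There are \emph{terminals} $x$ and $r$, which are adjacent, and a terminal $c_j$ for the $j$-th clause.
\item There are vertices $a$ and $f$ that form a triangle with~$x$.
\item For every occurrence $o$ in the $j$-th clause, there are vertices $o,o',u_o$. The vertices $r,o',o,c_j$ form a path, and $u_o$ is adjacent to $o$, $a$, and~$f$.
\item For every conflicting pair of occurrences, there is a \emph{detector} adjacent to both of them and to~$a$.
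\item Let $N$ be the number of vertices defined so far, and let $L=2N+1$. There is a \emph{chain} $z_1,\dots,z_L$, in which $z_i$ is adjacent to $z_{i-1}$ and~$z_{i-2}$. Here $z_{-1}=x$ and $z_0=a$.
\end{itemize}
Add a clique $K$ of $\delta-2$ vertices, each adjacent to~$x$ and to all nonterminal core vertices. Finally, attach a new vertex of degree one, called a \emph{pendant}, to every terminal and to every vertex of~$K$. Once $K$ is visited, an unvisited nonterminal core vertex is heavy if and only if it has at least two visited neighbors in the core. We show that $z_L$ can be last if and only if the formula is satisfiable.

Suppose that $z_L$ is last. Let $X$ be the set of vertices that precede the last pendant. This set is connected and contains $K$ and all terminals. There is no heavy vertex after~$X$, since a pendant is chosen. So $X$ contains every core vertex with two core neighbors in~$X$. If $a$ belonged to~$X$, then so would $z_1,\dots,z_L$. Hence $a\notin X$. It follows that $X$ contains no detector, and therefore no conflicting pair. As $X$ connects each $c_j$ to~$r$, it contains an occurrence from every clause. Thus the formula is satisfiable.

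Conversely, select one occurrence from each clause, with no two in conflict. Visit $K$, $x$, and~$r$ in this order. For each clause, visit $o',o,c_j$, where $o$ is its selected occurrence. Then visit all pendants, and then~$a$. These steps are legal, because no vertex becomes heavy before $a$ has been visited. Let $W$ be the set of vertices outside the chain that are still unvisited after~$a$.

\begin{claim}\label{claim-pair}
However the search continues, as long as $W$ is unfinished, some unvisited $w\in W$ has two visited core neighbors $u<v$ outside the chain such that either $(u,v)=(x,a)$, or $x<u$ and $a<v$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-pair}.}
Take $w$ from the first of the following groups that has an unvisited member: $f$, with neighbors $x,a$; the vertices~$u_o$, with $a,f$; the occurrences~$o$, with $c_j,u_o$; the vertices~$o'$, with $r,o$; and the detectors, with their two occurrences. In the last two groups, one of the two neighbors is an unselected occurrence, which was visited after~$a$. This proves the claim.
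\smallskip

For two-element sets $A$ and~$B$, write $A\preceq' B$ if $Z\cup A\preceq Z\cup B$, where $Z$ is any set of $\delta-2$ dates earlier than $A\cup B$. This is a well-defined total preorder that satisfies~(A1).

\begin{description}
\item[Case 1:] $\{1,2\}\preceq'\{3,4\}$.

We first show that $\{x,a\}\preceq'\{u,v\}$ for the pair in Claim~\ref{claim-pair}. Suppose not. Then $x<u$ and $a<v$. Let $g$ be the increasing piecewise linear bijection of~$\mathbb{Q}$ that maps $x$ to~$u$ and $a$ to~$v$, is linear between $x$ and~$a$, and has slope one elsewhere. For $A=\{x,a\}$, Axiom~(A1) gives $A\succ' g(A)\succ' g^2(A)\succ'\cdots$. Since $g(t)-t\geq\min\{u-x,v-a\}>0$ for all~$t$, some $g^k(A)$ lies entirely after~$A$. This contradicts the assumption of the case.

While the chain is untouched, its only heavy vertex is~$z_1$, whose label is $K\cup\{x,a\}$. By the above and~(A2), this label is at most the label of~$w$. So we can keep choosing vertices of~$W$ until $W$ is finished. The search then ends with $z_1,\dots,z_L$.

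\item[Case 2:] $\{1,2\}\succ'\{3,4\}$.

Continue the search arbitrarily. The first unvisited vertex of the chain is always its only heavy vertex, so the chain is visited in order. Suppose that $z_i$ and~$z_{i+1}$, with $i\geq1$, are visited consecutively while $W$ is unfinished. The pair in Claim~\ref{claim-pair} precedes~$z_i$. So the label of~$w$ is strictly greater than the label $K\cup\{z_i,z_{i+1}\}$ of~$z_{i+2}$, and a vertex of~$W$ is visited next. Thus $W$ is finished after at most $2|W|<L$ vertices of the chain.
\end{description}
In both cases $z_L$ is last.
\end{proof}

This completes the proof of Theorem~\ref{thm-end}.

\section{A Dichotomy for Parallel Graph Search}

By a \emph{circuit} we mean a sequence of gates $g_0,\dots,g_m$, where $m\geq 1$, $g_0=1$, and each later gate is $g_i=\neg(g_{j(i)}\wedge g_{k(i)})$ for some $j(i),k(i)<i$. Its \emph{value} is the value of~$g_m$. Computing the value of a circuit is P-complete under logarithmic-space reductions~\cite{GHR95}.

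\begin{theorem}\label{thm-par}
Let $\cS$ be a priority search.
\begin{enumerate}
\item[(i)] If $\cS$ is the generic search or BFS, then an $\cS$-ordering can be found in NC. If $\cS$ is DFS, then one can be found in RNC.
\item[(ii)] Otherwise, finding an $\cS$-ordering is P-hard. Precisely, from a circuit one can construct in logarithmic space a connected graph~$G$, such that the value of the circuit can be read in logarithmic space from every $\cS$-ordering of~$G$.
\end{enumerate}
\end{theorem}

Statement~(i) is known. For~(ii), we first turn the circuit into a path that steers itself by consulting its own past.

We define a digraph. It has a source $s=y_0^1$ on level~$2$. For each $i\in[m]$, it has a vertex $p_i$ on level $12i-6$, a vertex $q_i$ on level $12i-2$, and vertices $y_i^0,y_i^1$ on level $12i+2$. There is an arc to~$p_i$ from each existing vertex~$y_{i-1}^b$. The vertices $p_i$ and~$q_i$ are \emph{forks}. Their outgoing arcs have \emph{guards}, as follows.
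\begin{center}
\begin{tabular}{lcccc}
\toprule
arc & $p_i\to y_i^1$ & $p_i\to q_i$ & $q_i\to y_i^1$ & $q_i\to y_i^0$\\
guard & $y_{j(i)}^0$ & $y_{j(i)}^1$ & $y_{k(i)}^0$ & $y_{k(i)}^1$\\
\bottomrule
\end{tabular}
\end{center}
There is no vertex $y_0^0$, and an arc for which the table lists it has no guard. Subdivide the arcs so that every arc joins consecutive levels, and call the result~$\Gamma$. Every original arc receives at least three inner vertices. The first inner vertex of an arc leaving a fork is a \emph{switch}, and it inherits the guard of the arc. The last inner vertex of each original arc is a \emph{valve}, and the inner vertex two steps before it is its \emph{support}.

The \emph{run} is the maximal directed path $x_1,\dots,x_N$ from~$s$ that, at each fork, continues to the switch whose guard it has already visited. By induction on~$i$, there is always exactly one such switch, and the run contains $y_i^b$ if and only if $g_i$ has value~$b$. So it ends at~$y_m^b$, where $b$ is the value of the circuit.

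Let $H$ be the underlying graph of~$\Gamma$, together with an edge from every guarded switch to its guard and from every valve to its support. Let $\theta(s)=0$, let $\theta(v)=2$ for switches and valves, and let $\theta(v)=1$ for all other vertices. Evaluating circuits by thresholds is a classical idea~\cite{AM84}. The feature we need is that only one vertex reaches its threshold at a time.

\begin{lemma}\label{lem-run}
Let $0\leq t<N$ and $X_t=\{x_1,\dots,x_t\}$. Then $x_{t+1}$ is the only vertex $v\notin X_t$ of~$H$ with at least $\theta(v)$ neighbors in~$X_t$.
\end{lemma}

\begin{proof}
This is clear for $t=0$, so let $t\geq1$. The vertex $x_{t+1}$ is adjacent to~$x_t$. If it is a switch or a valve, then its guard or support is a second neighbor in~$X_t$.

Let $v\notin X_{t+1}$ have a neighbor $u\in X_t$. The guards and supports of the vertices of~$X_t$ lie in~$X_t$. So one of the following holds.
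\begin{enumerate}
\item[(a)] $u\to v$ is an arc. Then $u$ is a fork, and $v$ is the switch not taken by the run.
\item[(b)] $v\to u$ is an arc. Then $u$ has in-degree two, and $v$ is the valve of an original arc not used by the run.
\item[(c)] $u$ is the guard or the support of~$v$.
\end{enumerate}
In each case $\theta(v)=2$, and each case accounts for at most one neighbor of~$v$. Cases (a) and~(b) exclude each other. Both exclude~(c), since in these cases no guard or support of~$v$ is on the run. Thus $v$ has only one neighbor in~$X_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-par}]
For~(i), number the vertices and fix a root. Sort the vertices by their distance from the root, and then by their lexicographically least shortest path from the root. The result is a BFS ordering, and hence a generic search ordering. It can be computed in NC from the distance matrix by pointer jumping and sorting. A DFS tree can be found in RNC~\cite{AA88}, and any preorder of it is a DFS ordering.

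For~(ii), let $d$ be as in Lemma~\ref{lem-tri}. We now call an unvisited vertex \emph{heavy} if it has at least~$d$ visited neighbors. The graph~$G$ will contain several copies of~$\Gamma$. In every $\cS$-ordering, we identify one copy in which the last vertex of the run is the earlier of $y_m^0$ and~$y_m^1$. This reveals the value of the circuit.

To \emph{attach} a copy of~$H$ to a set $U=\{u_1,\dots,u_d\}$ means to join each vertex~$v$ of the copy to $u_1,\dots,u_{d-\theta(v)}$. The copy has no other outside neighbors. By Lemma~\ref{lem-run}, if its visited part is~$X_t$ with $t<N$, then none of its vertices other than $x_{t+1}$ is heavy. If in addition $U$ is visited, then $x_{t+1}$ is heavy. A copy is \emph{entered} when its first vertex is visited.

\begin{description}
\item[Case 1:] Statement (T) holds.

Take disjoint sets $K,U_1,\dots,U_{d+2}$ of $d$ vertices each, and join every vertex of~$K$ to every vertex of $\bigcup_i U_i$. Attach a copy $H_i$ of~$H$ to each~$U_i$.

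Consider the moment when the $d$-th vertex of $\bigcup_iU_i$ has just been visited. A copy $H_i$ can have been entered only if it contains the start vertex or $U_i$ contains a visited vertex. This applies to at most $d+1$ copies. So the copy that is entered last, say~$H_i$, is still untouched.

We show by induction that, from this moment until the run of~$H_i$ is complete, the visited part of~$H_i$ is a set~$X_t$. If it is $X_t$ with $t<N$, then there is a heavy vertex. Indeed, every unvisited vertex of~$K$ is heavy. If there is none, every unvisited vertex of~$U_i$ is heavy. If there is none of these either, $x_{t+1}$ is heavy. By~(T), the next vertex is heavy, so it is $x_{t+1}$ or lies outside~$H_i$. Therefore the run of~$H_i$ precedes all other vertices of~$H_i$.

\item[Case 2:] Statement (D) holds.

Attach $d+1$ copies of~$H$ to the same set~$U$ of $d$ vertices. We claim that for each $j\in\{0,\dots,d-1\}$, at most one copy is entered while exactly~$j$ vertices of~$U$ are visited. Suppose that $H'$ and then $H''$ are entered in this period, and consider the moment when the first vertex~$v$ of~$H''$ is chosen. Its label is a subset of~$U$. The copy~$H'$ and the unvisited vertices of~$U$ induce a connected graph, because $s$ is adjacent to all of~$U$. This graph has both visited and unvisited vertices, and its visited vertices are later than all visited vertices of~$U$. So some unvisited vertex has a label with a greater maximum than that of~$v$. This contradicts~(D).

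Hence the copy that is entered last is entered after all of~$U$. Suppose that its visited part is~$X_t$ with $t<N$. Then $x_{t+1}$ is its only heavy vertex. Moreover, $x_{t+1}$ is adjacent to the latest vertex of $U\cup X_t$. By~(D), its label is strictly greater than every other label in the copy. So the run again precedes all other vertices of the copy.

\item[Case 3:] Statement (B) holds.

Here the search proceeds level by level, and we record the run in the order within the levels. We build a graph~$J$ from the underlying graph of~$\Gamma$ as follows.
\begin{itemize}
\item Add a root $r$ on level~$0$ and $d$ disjoint paths, called \emph{rails}, each with one vertex on every level from $1$ to $12m+2$. Join their first vertices to $r$ and to~$s$.
\item Join every switch to $d-2$ rail vertices on the preceding level.
\item For every switch $c$ with a guard~$y$, add a new path, called a \emph{messenger}. It has one vertex on each level after that of~$y$, up to and including that of~$c$. Join its first vertex to~$y$ and to $d-1$ rail vertices on the level of~$y$. Join its last vertex to~$c$.
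\end{itemize}
The levels are the distances from~$r$. A messenger and its vertices are \emph{active} if its guard is on the run. Let $G$ consist of two copies of~$J$ with their roots identified. In at least one copy, the start vertex is not in $V(J)\setminus\{r\}$. By Lemma~\ref{lem-restrict}, the restriction to that copy is an $\cS$-ordering of~$J$ from~$r$. By~(B), it visits the levels in order and sorts each level by first neighbors.

\begin{claim}\label{claim-level}
Every level $\ell\geq2$ begins with all its active messenger vertices, followed immediately by its vertex of the run.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim-level}.}
On level~$2$, the source~$s$ is adjacent to all $d$ vertices of level~$1$, and every other vertex is adjacent to just one of them. So $s$ comes first.

Assume the claim for a level~$\ell$ other than the last, and let $x$ be the vertex of the run on it. The only possible neighbor of a messenger vertex on the next level is its successor on the messenger. So level $\ell+1$ begins with the successors of the active messenger vertices of level~$\ell$. The neighbors of~$x$ come next. These are its out-neighbors in~$\Gamma$ and the first vertices of the messengers with guard~$x$. The latter are precisely the remaining active vertices of level $\ell+1$.

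If $x$ is a guard, then these first vertices are heavy, while the unique out-neighbor of~$x$ has only one visited neighbor. By~(B), the out-neighbor comes right after them. If $x$ is a fork, then each of its two switches has $d-1$ neighbors on level~$\ell$. A switch has one more visited neighbor exactly when it has an active messenger. So the switch on the run is heavy and the other is not, and by~(B) the former comes first. In all other cases, $x$ has a single neighbor on level $\ell+1$. This proves the claim.
\smallskip

Applied to level $12m+2$, the claim shows that the last vertex of the run is the earlier of $y_m^0$ and~$y_m^1$.
\end{description}

In all three cases $d$ is a constant, and $G$ can be constructed in logarithmic space. Finding the relevant copy and comparing two of its vertices also takes logarithmic space.
\end{proof}

\section{Conclusion}

We have classified all priority searches with respect to two questions. Unless $\mathrm{P}=\mathrm{NP}$, the generic search is the only one whose end-vertex problem or \prob{PSOP} is polynomial-time solvable. A restriction on the input graph, such as chordality in~\cite{RYL23}, therefore cannot be avoided by changing to another nontrivial priority rule. Unless $\mathrm{P}\subseteq\mathrm{RNC}$, the generic search, BFS, and DFS are the only priority searches that can be carried out in polylogarithmic time with polynomially many processors.

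Our classification does not cover rules with incomparable labels that cannot be treated as ties, of which MNS is the main example. Extending it to such rules is a natural next step. It would also be interesting to classify the priority searches with respect to search tree recognition, and to determine for which of them the \prob{PSOP} is tractable on chordal graphs.

\end{document}
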